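\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide,esint}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Td}{\mathbb{T}_d^*}
\newcommand{\Hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\BF}{\mathcal{B}}
\newcommand{\Um}{\mathcal{U}(m)}
\newcommand{\um}{\mathfrak{u}(m)}
\newcommand{\de}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}

\title[Exponential localization of maximally localized Wannier functions]
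{A short proof of the exponential localization of maximally localized
Wannier functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panati and Pisante proved that the Marzari-Vanderbilt functional of $m$
isolated Bloch bands has minimizers, and that these decay exponentially,
if $d\leq 2$, if $m=1$, or if $d=3$ and $m\leq 3$. We give a short proof
which does not use the regularity theory of harmonic maps. It covers all
$m$ when $d\le 3$, and gives one decay rate for all minimizers. The main
step is to extend a map $S^2\to\Um$ to the ball with a definite fraction
less energy than its homogeneous extension.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

An electron in a perfect crystal is modelled by the operator
\begin{equation}\label{H}
H=-\Delta+V_\Gamma \qquad\text{on } L^2(\R^d),
\end{equation}
where the real potential $V_\Gamma$ is periodic under a lattice $\Gamma$.
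The subspace belonging to an isolated family of $m$ Bloch bands has
orthonormal bases which consist of the lattice translates of $m$
functions, the \emph{composite Wannier functions}. These are far from
unique, and their usefulness depends on how fast they decay. That some
choice decays exponentially was shown for $m=1$, in increasing generality,
by Kohn, des Cloizeaux and Nenciu \cite{Ko,Cl,Ne}, and for $d\leq3$ and any
$m$ in \cite{Pa,BPCM}.

In computations one uses the choice of Marzari and Vanderbilt \cite{MaVa},
which minimizes the total variance of the position. They conjectured that
these \emph{maximally localized} Wannier functions decay exponentially as
well. Panati and Pisante \cite[Theorem 6.1]{PP} proved existence and
exponential decay for $d\leq 2$, for $m=1$, and for $d=3$ with $m\leq 3$.
They recast the question as one of analyticity for a map $U$ from the
Brillouin torus to the unitary group $\Um$ which minimizes a perturbed
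Dirichlet integral. For $d=2$ they use Hardy and Lorentz spaces. For $d=3$
they establish a monotonicity formula, the compactness of blow-ups and an
$\varepsilon$-regularity theorem, and they exclude nonconstant tangent maps
by a stability inequality combined with the factorization and energy
quantization of harmonic spheres \cite{Va}. Analyticity then comes from the
general theory of nonlinear elliptic systems.

The condition $m\leq3$ enters only in the study of tangent maps. Krantz has
recently excluded nonconstant stable harmonic cones from $\R^3$ into the
special unitary groups \cite{Kr1}, and then into all compact Lie groups
\cite{Kr2}, using respectively the Burstall-Rawnsley factorization and
Grothendieck's theorem on holomorphic bundles over $S^2$. Inserted into
\cite{PP}, either result removes the condition on $m$, but all the analytic
steps listed above are still needed.

Here we prove the theorem (Theorem \ref{main}) for $d\leq3$ and every $m$,
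and for $m=1$ and every $d$, without any of these tools. The proof rests on
one inequality (Theorem \ref{ext}): a map $g:S^2\to\Um$ of energy at most
$M$ has an extension $u$ to the unit ball, with values in $\Um$, such that
\begin{equation}\label{intro}
\int_{B_1}|\nabla u|^2\leq\theta\int_{S^2}|dg|^2,\qquad \theta=\theta(M)<1 .
\end{equation}
The homogeneous extension gives $\theta=1$. To do better, write
$g^*dg=d\xi+*d\psi$. Moving $g$ in the direction $-g\xi$ lowers its energy
to first order. When $d\xi$ is small, moving it in the direction $g\psi$
lowers the energy to second order. In both cases the gain exceeds the cost
of carrying out the motion along the radius.

For a minimizer $U$, \eqref{intro} becomes a differential inequality for
the energy in balls, which therefore decays at a supercritical rate. A
geometric series then bounds $\nabla U$, and a second differential
inequality shows that the Fourier coefficients of $U$ decay exponentially.
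Dimensions one and two are special cases of dimension three. Every step is
quantitative, so the decay rate is the same for all minimizers, as was
conjectured after Theorem 6.1 in \cite{PP}.

No result of \cite{PP,Kr1,Kr2} is used. We take for granted only textbook
facts: Bloch-Floquet theory, the first Chern class, Sobolev spaces, and the
Hodge decomposition in $L^4(S^2)$. Several ideas are borrowed. The passage
to $\Um$-valued maps and the existence proof follow \cite{PP}. Deriving
energy decay from an extension inequality is Morrey's method in dimension
two \cite{Mo}, and \eqref{intro} is an epiperimetric inequality in the
spirit of Reifenberg \cite{Re}. Competitors built from a gradient flow on
the sphere and from unstable directions appear in \cite{ESV} and, for
harmonic maps, in \cite{CP}. Our flow is a continuous version of
Fourier-accelerated gauge fixing \cite{Da}. For harmonic $g$, the function
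$\psi$ is the familiar potential of the conserved current, see \cite{He}.
The gradient bound is an iteration of the kind used for Kato-class
potentials \cite{AS}, and exponential Fourier weights are used as in
\cite{FT}.

\section{Wannier functions and Bloch frames}

\subsection{The Bloch-Floquet transform}
For the facts in this subsection see \cite{RS,Ku}. As in \cite{PP}, we
assume $V_\Gamma\in L^2_{\rm loc}$ if $d\leq3$, and
$V_\Gamma\in L^p_{\rm loc}$ for some $p>d/2$ if $d\geq4$. Let $\Gamma^*$ be
the dual lattice, let $Y$ and $Y^*$ be compact fundamental cells of
$\Gamma$ and $\Gamma^*$, and put $\Td=\R^d/\Gamma^*$ and
$\Hf=L^2(\R^d/\Gamma)$. A map $\varphi:\R^d\to\Hf$ is \emph{equivariant} if
$\varphi(k+\lambda)=\tau_\lambda\varphi(k)$ for $\lambda\in\Gamma^*$, where
$\tau_\lambda$ is multiplication by $e^{-i\lambda\cdot y}$. The transform
\[
(\BF w)(k,y)=\sum_{\gamma\in\Gamma}e^{-ik\cdot(y+\gamma)}\,w(y+\gamma)
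\]
is unitary from $L^2(\R^d)$ onto the space of equivariant maps with squared
norm $\fint_{Y^*}\|\varphi(k)\|^2dk$. With $\de_j=\de/\de k_j$, it
satisfies
\begin{equation}\label{rules}
\BF\big(w(\cdot+\gamma)\big)=e^{ik\cdot\gamma}\,\BF w,\qquad
\BF(x_jw)=i\,\de_j\BF w ,
\end{equation}
and $|x|w\in L^2$ if and only if $\BF w\in W^{1,2}_{\rm loc}(\R^d;\Hf)$. If
$\BF w$ is real-analytic, then $e^{s|x|}w\in L^2$ for some $s>0$, by the
Paley-Wiener theorem.

The transform decomposes $H$ into the operators
$H(k)=(-i\nabla_y+k)^2+V_\Gamma$ on $\Hf$, which have compact resolvent.
Number their eigenvalues increasingly, with multiplicity. An \emph{isolated
family of $m$ bands} is given by $m$ consecutive indices whose eigenvalues
keep a positive distance from the remaining ones, uniformly in $k$. The
corresponding spectral projector $P(k)$ has rank $m$, is real-analytic in
$k$, and satisfies $P(k+\lambda)=\tau_\lambda P(k)\tau_\lambda^{-1}$. Since
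$V_\Gamma$ is real, complex conjugation maps $\Ran P(k)$ onto $\Ran P(-k)$.

\subsection{A reference frame}

\begin{definition}
A \textbf{Bloch frame} is an $m$-tuple
$\varphi=(\varphi_1,\dots,\varphi_m)$ of measurable equivariant maps which
is an orthonormal basis of $\Ran P(k)$ for almost every $k$. Its
\textbf{composite Wannier functions} are the unit vectors
$w_a=\BF^{-1}\varphi_a$.
\end{definition}

We view $\varphi(k)$ as an isometry $\C^m\to\Hf$. Since $H(k)P(k)$ is
uniformly bounded, each $w_a$ lies in the domain of $H$. From now on we
assume that $d\leq3$ or $m=1$. The next statement is due to
\cite{Ne,Pa,BPCM}; we include a proof for completeness.

\begin{proposition}\label{frame}
There is a real-analytic Bloch frame $\chi$.
\end{proposition}

\begin{proof}
The spaces $\Ran P(k)$, identified through the $\tau_\lambda$, form a
vector bundle over $\Td$. Its pull-back under $k\mapsto-k$ is isomorphic to
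its complex conjugate. This map acts as the identity on the torsion-free
group $H^2(\Td;\Z)$, so the first Chern class satisfies $c_1=-c_1$ and
vanishes. A complex vector bundle with $c_1=0$ is trivial if its rank is
one or its base has dimension at most three \cite{Hu}. Hence there is a
continuous Bloch frame. Its convolution $\tilde\chi$ with a narrow Gaussian
in $k$ is equivariant, real-analytic and uniformly close to it. Take
$\chi=P\tilde\chi\,(\tilde\chi^*P\tilde\chi)^{-1/2}$.
\end{proof}

We fix $\chi$ and set $A_j=\chi^*\de_j\chi$. These are real-analytic
functions on $\Td$ with values in the space $\um$ of antihermitian
matrices. Matrices carry the product
$\langle X,X'\rangle=\re\tr(X^*X')$. Its norm is submultiplicative and
unitarily invariant, and the form $\langle X,[X',X'']\rangle$ is
alternating on $\um$. Outside the Appendix, $C$ denotes constants which
depend only on $\Gamma$, $m$ and $\chi$.

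\section{The localization functional}

Let $w=(w_1,\dots,w_m)$ be composite Wannier functions with
$|x|w_a\in L^2$. The \textbf{Marzari-Vanderbilt functional} is
\begin{equation}\label{MV}
F_{MV}(w)=\sum_{a=1}^m\bigg(\int|x|^2|w_a|^2-\Big|\int x\,|w_a|^2\Big|^2\bigg)
=\min_{c\in(\R^d)^m}\sum_{a=1}^m\int|x-c_a|^2|w_a|^2 .
\end{equation}
The minimum is attained at the \emph{centres} $c_a=\int x|w_a|^2$. A
minimizer of $F_{MV}$ among all such $w$ is called a system of
\textbf{maximally localized} composite Wannier functions.

The formula $\BF w=\chi U$ puts these $w$ in bijection with the
\emph{gauges} $U\in W^{1,2}(\Td;\Um)$. Given $c$, let
$G_j=i\diag(c_{1,j},\dots,c_{m,j})$ and
\begin{equation}\label{J}
D_jU=\de_jU+A_jU+UG_j,\qquad J(U,c)=\fint_{\Td}\sum_{j=1}^d|D_jU|^2 .
\end{equation}
By \eqref{rules}, the transforms of the functions $-i(x_j-c_{a,j})w_a$ are
the columns of
\[
\de_j(\chi U)+\chi UG_j=\chi\,D_jU+(1-P)(\de_j\chi)\,U .
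\]
The two terms on the right have orthogonal ranges, and the Hilbert-Schmidt
norm of the second does not depend on $U$. Therefore
\begin{equation}\label{split}
F_{MV}(w)=F_0+\min_cJ(U,c),
\end{equation}
where the constant $F_0$ is the gauge-invariant part of the functional
found in \cite{MaVa}.

\subsection{Existence of minimizers}
We call $U$ a \textbf{minimizing gauge} if it minimizes $J(\cdot,c)$ over
$W^{1,2}(\Td;\Um)$ for some $c\in Y^m$. For $c\in Y^m$ and every gauge $U$
we have
\begin{equation}\label{lower}
|D_jU-\de_jU|\leq C .
\end{equation}
Comparison with a constant map shows that minimizing gauges satisfy
$\|\nabla U\|_{L^2}\leq C$.

\begin{proposition}\label{exist}
The functional $F_{MV}$ has a minimizer. After each $w_a$ is translated by
a suitable lattice vector, any minimizer has its centres in $Y$ and is
given by a minimizing gauge.
\end{proposition}

\begin{proof}
By \eqref{rules}, such translations take Bloch frames to Bloch frames. They
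preserve $F_{MV}$, so we may always assume that the centres lie in $Y$. Let
$U_n$ and $c^n\in Y^m$ be the gauges and centres of a minimizing sequence.
By \eqref{split} and \eqref{lower}, $U_n$ is bounded in $W^{1,2}$. Along a
subsequence $c^n\to c$, and $U_n\to U$ weakly in $W^{1,2}$ and almost
everywhere. Then $U$ is a gauge and $J(U,c)\leq\liminf J(U_n,c^n)$, so $U$
gives a minimizer. Finally, by \eqref{split}, the gauge and the centres of
any minimizer minimize $J$ jointly.
\end{proof}

\subsection{The Euler-Lagrange equations}
Let $U$ be a minimizing gauge and put $Z_j=U^*D_jU\in L^2(\Td;\um)$. For
$\eta\in C^\infty(\Td;\um)$ we have
\[
D_j(U\eta)=(D_jU)\eta+U\big(\de_j\eta+[\eta,G_j]\big),\qquad
\langle D_jU,(D_jU)\eta\rangle=0 .
\]
Differentiating $J(Ue^{t\eta},c)$ at $t=0$ gives
$\sum_j\int\langle Z_j,\de_j\eta+[\eta,G_j]\rangle=0$, that is,
\begin{equation}\label{div}
\sum_j\de_jZ_j=\sum_j[G_j,Z_j] .
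\end{equation}
Taking the divergence of $\de_jU=UZ_j-A_jU-UG_j$, we find, in the sense of
distributions,
\begin{equation}\label{EL}
\Delta U=\sum_j\Big((\de_jU)(Z_j-G_j)+U[G_j,Z_j]-\de_j(A_jU)\Big).
\end{equation}
Only two features of the right-hand side will matter. It is bounded by
$C(1+|\nabla U|)^2$. It is also a polynomial of degree at most three in the
entries of $U$, $U^*$ and $\nabla U$, whose coefficients are polynomials in
those of $A_j$, $\de_jA_j$ and $G_j$.

\section{Lipschitz continuity of minimizers}

In this section $d\leq3$ and $U$ is a minimizing gauge. We may assume
$d=3$. Indeed, if $d<3$, regard $U$ as a map on
$\Td\times(\R/2\pi\Z)^{3-d}$ and set $A_j=G_j=0$ for $j>d$. Almost every
slice of a competitor is a competitor on $\Td$, so $U$ still minimizes, by
Fubini's theorem. Fix $r_0\in(0,1]$ smaller than the injectivity radius of
the three-dimensional torus.

For $g\in W^{1,2}(S^2;\Um)$ define
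\begin{equation}\label{EI}
E(g)=\int_{S^2}|dg|^2,\qquad
I(g)=\inf\Big\{\int_{B_1}|\nabla u|^2:\ u\in W^{1,2}(B_1;\Um),\
u|_{S^2}=g\Big\}.
\end{equation}
The extension $g(x/|x|)$ shows that $I(g)\leq E(g)$. Theorem \ref{ext},
whose proof is independent of the rest of the paper, improves this to
$I(g)\leq\theta(M)E(g)$ whenever $E(g)\leq M$, with $\theta(M)<1$.

\begin{proposition}\label{decay}
There is $\mu>0$, independent of $U$, such that
$\int_{B_r(k)}|\nabla U|^2\leq Cr^{1+2\mu}$ for all $k$ and all $r\leq r_0$.
\end{proposition}

\begin{proof}
For almost every $r$ the trace $g_r(\omega)=U(k+r\omega)$ lies in
$W^{1,2}(S^2;\Um)$, and $E(g_r)\leq\int_{\de B_r(k)}|\nabla U|^2$. Replace
$U$ in $B_r(k)$ by a rescaled extension of $g_r$. Minimality, \eqref{lower}
and the triangle inequality give
\[
\|\nabla U\|_{L^2(B_r(k))}\leq\big(rI(g_r)\big)^{1/2}+(Lr^3)^{1/2}
\]
with $L>0$ independent of $U$, $k$ and $r$. By the Cauchy-Schwarz
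inequality, the square of the right-hand side is at most
$r(1+r)(I(g_r)+Lr)$. So the absolutely continuous function
$h(r)=\int_{B_r(k)}|\nabla U|^2+2Lr^2$ satisfies, almost everywhere,
\begin{equation}\label{hh}
h\leq r(1+r)\big(I(g_r)+3Lr\big),\qquad h'\geq E(g_r)+4Lr .
\end{equation}
Since $I\leq E$, we get $h\leq r(1+r)h'$. Thus $h(r)(1+r)/r$ is
nondecreasing. As $h(r_0)\le C$, it follows that $h(r)\leq Mr/2$ with $M$
independent of $U$ and $k$.

Let $\theta=\max\{\theta(M),3/4\}$. We claim that $h\leq\theta\,r(1+r)h'$.
If $E(g_r)\leq M$, this follows from \eqref{hh} and Theorem \ref{ext}. If
$E(g_r)>M$, then $h\leq Mr/2\leq rh'/2$. Hence
$h(r)\big((1+r)/r\big)^{1/\theta}$ is nondecreasing, and
$h(r)\leq Cr^{1/\theta}$.
\end{proof}

\begin{proposition}\label{lip}
We have $\|\nabla U\|_{L^\infty}\leq C$.
\end{proposition}

\begin{proof}
Put $v=1+|\nabla U|\in L^2$, so that $|\Delta U|\leq Cv^2$. Fix
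$\zeta\in C_c^\infty(B_1)$ equal to $1$ near the origin, and for
$\rho\leq r_0$ let $K_\rho(k)=-\zeta(k/\rho)/(4\pi|k|)$. Then
$\Delta K_\rho=\delta_0-S_\rho$ with $S_\rho$ smooth, and
$|\nabla K_\rho|\leq C|k|^{-2}$ with $C$ independent of $\rho$. From
$\nabla U=\nabla S_\rho*U+\nabla K_\rho*\Delta U$ we obtain, almost
everywhere,
\begin{equation}\label{vT}
v\leq C_\rho+Tv,\qquad\text{where}\quad
(Tf)(k)=C\int_{B_\rho(k)}\frac{f(k')\,v(k')}{|k-k'|^2}\,dk' .
\end{equation}
Proposition \ref{decay} gives $\int_{B_r(k)}v\leq C(r^3+r^{2+\mu})$.
Summing over dyadic annuli, we get $T1\leq C(\rho+\rho^\mu)$. Fix $\rho$,
independently of $U$, so that $T1\leq\frac12$. By the symmetry of the
kernel,
\[
\int(Tf)\,v=\int f\,(T1)\,v\leq\frac12\int fv\qquad\text{for all }f\geq0,
\]
the integrals being over the torus. Iterating \eqref{vT} gives
$v\leq2C_\rho+T^nv$ for every $n$. Since
$\int T^nv\leq\int(T^nv)\,v\leq2^{-n}\int v^2\to0$, we conclude that
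$v\leq2C_\rho$ almost everywhere.
\end{proof}

\section{Analytic regularity}

We return to the torus $\Td$, and expand functions on it as
$f(k)=\sum_{\gamma\in\Gamma}\hat f(\gamma)e^{ik\cdot\gamma}$. Recall that
$f$ is real-analytic exactly when $\hat f$ decays exponentially.

\begin{proposition}\label{analytic}
Let $d\leq3$ or $m=1$. There is $s_1>0$ such that every minimizing gauge
satisfies $\sum_\gamma e^{s_1|\gamma|}\,|\hat U(\gamma)|\leq C$.
\end{proposition}

\begin{proof}
Assume first $d\leq3$. By Proposition \ref{lip} and \eqref{EL}, $\Delta U$
is bounded, so $\|U\|_{W^{2,2}}\leq C$. Since $W^{1,2}\cap L^\infty$ is an
algebra, \eqref{EL} now bounds $\Delta U$ in $W^{1,2}$, so
$\|U\|_{W^{3,2}}\leq C$. As $\sum_\gamma(1+|\gamma|)^{-4}<\infty$, the
Cauchy-Schwarz inequality gives
$\sum_\gamma(1+|\gamma|)|\hat U(\gamma)|\leq C$.

For $N\in\N$ and $s\geq0$ set
\[
\|f\|_{s}=\sum_\gamma e^{s\min\{|\gamma|,N\}}|\hat f(\gamma)|,\qquad
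y(s)=1+\|U\|_s+\sum_j\|\de_jU\|_s .
\]
The weights are bounded, so $y$ is finite and smooth, and $y(0)\leq C$. The
function $\min\{|\gamma|,N\}$ is even and subadditive, so
$\|f^*\|_s=\|f\|_s$ and $\|f_1f_2\|_s\leq\|f_1\|_s\|f_2\|_s$. Since the
$A_j$ are real-analytic and $|G_j|\le C$, there is $s_0>0$ such that the
coefficients in \eqref{EL} have norm at most $C$ for $s\leq s_0$ and all
$N$. Using $|\gamma|\leq C|\gamma|^2$ on $\Gamma$, we get
\[
y'(s)\leq C\,\|\Delta U\|_s\leq C\,y(s)^3\qquad(0\leq s\leq s_0).
\]
Thus $y(s)^{-2}\geq y(0)^{-2}-2Cs$. So $y(s_1)\leq C$ for some $s_1>0$
independent of $N$ and $U$. Let $N\to\infty$.

Now assume $m=1$. The form $\alpha=\bar U\,dU$ is closed, because
$d\bar U\wedge dU=-\bar U^2\,dU\wedge dU=0$. Let $f$ be the solution of
$\Delta f=\sum_j\de_jA_j$ with mean zero; it is real-analytic and purely
imaginary. By \eqref{div}, the closed form $\alpha+df$ is divergence-free.
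Hence it is a constant form $i\gamma\cdot dk$, and $|\gamma|\leq C$ because
$i\gamma$ is the mean of $\alpha$. It follows that
$U=z\,e^{ik\cdot\gamma}e^{-f}$ for a constant $z$ with $|z|=1$, and
$\gamma\in\Gamma$ by periodicity. As $e^{-f}$ is a fixed real-analytic
function, the claim follows.
\end{proof}

\section{Exponential localization}

\begin{theorem}\label{main}
Consider an isolated family of $m$ Bloch bands of the operator \eqref{H}.
Assume $d\leq3$ and $m\geq1$, or $d\geq1$ and $m=1$. Then a system of
maximally localized composite Wannier functions exists. Moreover, there are
$\beta>0$ and $C<\infty$ such that every such system $(w_1,\dots,w_m)$,
with centres $c_1,\dots,c_m$, satisfies
\[
\int_{\R^d}e^{2\beta|x-c_a|}\,|w_a(x)|^2\,dx\leq C,\qquad a=1,\dots,m .
\]
In particular $e^{\beta|x|}w_a\in L^2(\R^d)$.
\end{theorem}

\begin{proof}
By Proposition \ref{exist} minimizers exist, and we may assume that
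$c_a\in Y$ and $\BF w=\chi U$ with $U$ a minimizing gauge. By Proposition
\ref{analytic}, $\chi U$ is real-analytic; in particular it is an
orthonormal basis of $\Ran P(k)$ for every $k$. Let $w^0_b=\BF^{-1}\chi_b$,
and choose $\beta\in(0,s_1]$ such that $e^{\beta|x|}w_b^0\in L^2$ for all
$b$. By \eqref{rules},
$w_a=\sum_{b,\gamma}\hat U_{ba}(\gamma)\,w^0_b(\cdot+\gamma)$. Hence
\[
\|e^{\beta|x|}w_a\|_{L^2}\leq
\sum_{b,\gamma}e^{\beta|\gamma|}\,|\hat U_{ba}(\gamma)|\,
\|e^{\beta|x|}w^0_b\|_{L^2}\leq C .
\]
Since $Y$ is bounded, this proves the theorem.
\end{proof}

\begin{remark}
Two points in \cite{PP} lie outside its main theorem and are not treated
here. For $d\leq2$ that paper also covers critical points which are not
minimizers. It also conjectures that $\beta$ can approach the width of the
strip on which $P$ is analytic.
\end{remark}

\appendix
\section{An extension inequality for maps into $\Um$}

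Recall $E$ and $I$ from \eqref{EI}.

\begin{theorem}\label{ext}
For every $M>0$ there is $\theta(M)<1$ such that $I(g)\leq\theta(M)E(g)$
for all $g\in W^{1,2}(S^2;\Um)$ with $E(g)\leq M$.
\end{theorem}

In terms of the \emph{gain} $\delta(g)=E(g)-I(g)\geq0$, we must show that
$E(g)\leq C_M\,\delta(g)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
product and norm of $L^2(S^2)$. If $u(r\omega)=u_r(\omega)$, then
\begin{equation}\label{polar}
\int_{B_1}|\nabla u|^2=\int_0^1\Big(E(u_r)+r^2\|\de_ru_r\|^2\Big)\,dr .
\end{equation}
No condition at the origin is needed, since a bounded map of finite energy
on the punctured ball belongs to $W^{1,2}(B_1)$.

We work first with $g\in W^{1,4}(S^2;\Um)$. The sphere has no nonzero
harmonic one-forms. So each $\um$-valued one-form $\alpha\in L^4$ has a
unique Hodge decomposition
\begin{equation}\label{hodge}
\alpha=d\xi+*d\psi,
\end{equation}
where $\xi,\psi\in W^{1,4}(S^2;\um)$ have mean zero. The two terms are
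orthogonal in $L^2$, and $\alpha\mapsto(\xi,\psi)$ is bounded from $L^4$ to
$W^{1,4}$ by the Calder\'on-Zygmund inequality. The first nonzero
eigenvalue of $-\Delta$ on $S^2$ is $2$, so
\begin{equation}\label{poincare}
\|\xi\|^2\leq\tfrac12\|d\xi\|^2,\qquad\|\psi\|^2\leq\tfrac12\|d\psi\|^2 .
\end{equation}
We apply this to $\alpha=g^*dg$ and set $p(g)=\|d\xi\|$. Then
$E(g)=p(g)^2+\|d\psi\|^2$.

\subsection{The coexact part}
The first lemma is a case of Wente's inequality \cite{We}. The proof is the
usual one in polar coordinates \cite{BC}.

\begin{lemma}\label{wente}
If $g\in W^{1,4}(S^2;\Um)$, then $\|\psi\|_{L^\infty}\leq E(g)/2\pi$.
\end{lemma}

\begin{proof}
Fix $\omega\in S^2$. Let $\Sigma_\vartheta$ be the circle at distance
$\vartheta$ from $\omega$, which has length $2\pi\sin\vartheta$, and let
$a_\vartheta$ be the mean of $g$ on it. Exact forms have integral zero on
$\Sigma_\vartheta$. So for almost every $\vartheta$, by \eqref{hodge} and
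Wirtinger's inequality,
\[
\Big|\int_{\Sigma_\vartheta}\de_\vartheta\psi\,d\ell\Big|
=\Big|\int_{\Sigma_\vartheta}\alpha\Big|
=\Big|\int_{\Sigma_\vartheta}(g-a_\vartheta)^*dg\Big|
\leq\sin\vartheta\int_{\Sigma_\vartheta}|dg|^2\,d\ell .
\]
The Green function with pole $\omega$ is
$-\frac1{4\pi}\log(1-\cos\vartheta)$ up to a constant. Its gradient is in
$L^{4/3}$, and $\psi\in W^{1,4}$ has mean zero, so
\[
\psi(\omega)=-\frac1{4\pi}\int_0^\pi\cot\frac\vartheta2
\int_{\Sigma_\vartheta}\de_\vartheta\psi\,d\ell\,d\vartheta .
\]
It remains to note that
$\cot(\vartheta/2)\sin\vartheta=1+\cos\vartheta\leq2$.
\end{proof}

\begin{lemma}\label{second}
If $g\in W^{1,4}(S^2;\Um)$ and $E(g)\leq M$, then
$E(g)\leq C_M\big(\delta(g)+p(g)^2\big)$.
\end{lemma}

\begin{proof}
Write $E=E(g)$ and $p=p(g)$, and let $C\geq1$ denote constants depending
only on $M$. By Lemma \ref{wente}, $|\psi|\leq C$. For $0\leq s\leq1$ we
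have $d(ge^{s\psi})=g(\alpha+b_s)e^{s\psi}$, where
\[
b_s=(de^{s\psi})\,e^{-s\psi}
=\int_0^se^{\sigma\psi}\,d\psi\,e^{-\sigma\psi}\,d\sigma .
\]
Thus $|b_s|\leq s|d\psi|$, and Taylor's formula gives
$\big|b_s-s\,d\psi-\frac{s^2}2[\psi,d\psi]\big|\leq Cs^3|d\psi|$. Therefore
\begin{equation}\label{taylor}
E(ge^{s\psi})=\|\alpha+b_s\|^2\leq E+2s\,(\alpha,d\psi)
+s^2\Big(\|d\psi\|^2+(\alpha,[\psi,d\psi])\Big)+Cs^3E .
\end{equation}
By orthogonality, $(\alpha,d\psi)=(d\xi,d\psi)\leq p\sqrt E$.

For the quadratic term, let $(\alpha_1,\alpha_2)$ be the components of
$\alpha$ in an oriented orthonormal frame, so that those of $*\alpha$ are
$(-\alpha_2,\alpha_1)$. By \eqref{hodge}, the Maurer-Cartan equation
$d\alpha=-\alpha\wedge\alpha$ reads $-\Delta\psi=[\alpha_1,\alpha_2]$.
Testing it with $\psi$ gives the key identity
\begin{equation}\label{key}
(\alpha,[\psi,*\alpha])
=2\int_{S^2}\langle\psi,[\alpha_1,\alpha_2]\rangle=2\|d\psi\|^2 .
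\end{equation}
Since $d\psi=*d\xi-*\alpha$, it follows that
$(\alpha,[\psi,d\psi])\leq-2\|d\psi\|^2+Cp\sqrt E$. So \eqref{taylor}
becomes
\[
E(ge^{s\psi})\leq E-s^2\|d\psi\|^2+C\big(p\sqrt E+s^3E\big).
\]

For $0<t\leq1$ consider the extension $u_r=g\,e^{t(1-r)\psi}$ of $g$. By
\eqref{poincare}, $\|\de_ru_r\|^2\leq\frac{t^2}2\|d\psi\|^2$. Both $r^2$
and $(1-r)^2$ have integral $\frac13$ on $[0,1]$, so \eqref{polar} gives
\[
I(g)\leq E-\frac{t^2}3\|d\psi\|^2+\frac{t^2}6\|d\psi\|^2
+C\big(p\sqrt E+t^3E\big).
\]
As $\|d\psi\|^2=E-p^2\geq E-p\sqrt E$, we obtain
\[
\frac{t^2}6E\leq\delta(g)+C\big(p\sqrt E+t^3E\big).
\]
With this last constant, take $t=1/(12C)$. Then
$\frac{t^2}{12}E\leq\delta(g)+Cp\sqrt E$, and Young's inequality completes
the proof.
\end{proof}

\begin{remark}
If $g$ is harmonic, then $p(g)=0$. The lemma then shows that $g(x/|x|)$
minimizes energy only if $g$ is constant. This is the statement on tangent
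maps which \cite{PP} proves for $m\leq3$, and which follows from
\cite{Kr1,Kr2} in general.
\end{remark}

\subsection{The exact part}
The term $p(g)^2$ in Lemma \ref{second} is removed by following the
gradient flow of $E$ in an $H^1$ metric. This flow is an ordinary
differential equation, and it exists for all time.

\begin{lemma}\label{first}
For every $g\in W^{1,4}(S^2;\Um)$ there is $\tilde g\in W^{1,4}(S^2;\Um)$
such that
\[
\delta(\tilde g)\leq2\delta(g),\qquad p(\tilde g)^2\leq4\delta(g),\qquad
0\leq E(g)-E(\tilde g)\leq4\delta(g).
\]
\end{lemma}

\begin{proof}
For $f$ in the Banach algebra $W^{1,4}(S^2;M_m(\C))$, define $\xi(f)$ by
applying \eqref{hodge} to the antihermitian part of $f^*df$. The map
$f\mapsto-f\,\xi(f)$ is a continuous real cubic polynomial on this algebra,
hence Lipschitz on bounded sets. Let $g_t$ be the maximal solution of
\[
\de_tg_t=-g_t\,\xi_t,\qquad\xi_t=\xi(g_t),\qquad g_0=g .
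\]
Since $\xi_t$ is antihermitian, $\de_t(g_tg_t^*)=0$, so $g_t$ is unitary.
Moreover
\begin{equation}\label{flow}
\de_t\big(dg_t\,g_t^*\big)=-g_t\,d\xi_t\,g_t^* .
\end{equation}
The right-hand side has $L^4$ norm at most a constant times
$\|dg_t\|_{L^4}=\|dg_t\,g_t^*\|_{L^4}$. By Gronwall's lemma, $g_t$ is
bounded in $W^{1,4}$ on bounded time intervals, so it exists for all
$t\geq0$. Put $p_t=p(g_t)$. From \eqref{flow},
\begin{equation}\label{dissip}
\frac d{dt}E(g_t)=-2\,(g_t^*dg_t,d\xi_t)=-2p_t^2 .
\end{equation}

Let $0\leq t\leq\frac12$. Extend $g$ by $u_r=g_{1-r}$ for $1-t\leq r\leq1$,
and by a rescaled extension of $g_t$ in $B_{1-t}$. By \eqref{polar} and
\eqref{poincare},
\[
I(g)\leq(1-t)\,I(g_t)+\int_0^t\Big(E(g_s)+\tfrac12(1-s)^2p_s^2\Big)\,ds .
\]
By \eqref{dissip} and an integration by parts,
\[
\int_0^tE(g_s)\,ds=E(g)-(1-t)E(g_t)-2\int_0^t(1-s)\,p_s^2\,ds .
\]
Together these give
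\[
(1-t)\,\delta(g_t)+\int_0^t\Big(2(1-s)-\tfrac12(1-s)^2\Big)p_s^2\,ds
\leq\delta(g).
\]
Both weights on the left are at least $\frac12$, so
\begin{equation}\label{budget}
\delta(g_t)+\int_0^tp_s^2\,ds\leq2\delta(g)\qquad(0\leq t\leq\tfrac12).
\end{equation}
In particular $\int_0^{1/2}p_s^2\,ds\leq2\delta(g)$, so
$p_t^2\leq4\delta(g)$ for some $t\in[0,\frac12]$. Take $\tilde g=g_t$. The
other claims follow from \eqref{budget} and \eqref{dissip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $g\in W^{1,4}(S^2;\Um)$ with $E(g)\leq M+1$. Take $\tilde g$ from Lemma
\ref{first} and apply Lemma \ref{second} to it:
\[
E(g)\leq E(\tilde g)+4\delta(g)
\leq C_{M+1}\big(\delta(\tilde g)+p(\tilde g)^2\big)+4\delta(g)
\leq(6C_{M+1}+4)\,\delta(g).
\]
Thus $I(g)\leq\theta E(g)$ with $\theta=1-(6C_{M+1}+4)^{-1}$.

Now let $g\in W^{1,2}(S^2;\Um)$ with $E(g)\leq M$. We approximate it as in
\cite{SU}. The averages $g^\varepsilon(\omega)$ of $g$ over the geodesic
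discs $D_\varepsilon(\omega)$ are Lipschitz in $\omega$ and converge to $g$
in $W^{1,2}$. By Poincar\'e's inequality, the squared distance of
$g^\varepsilon(\omega)$ from $\Um$ is at most a constant times
$\int_{D_\varepsilon(\omega)}|dg|^2$, which tends to zero uniformly in
$\omega$. Projecting onto $\Um$, we obtain Lipschitz maps $g_n:S^2\to\Um$
which converge to $g$ in $W^{1,2}$. For large $n$ they have extensions of
energy at most $\theta E(g_n)+1/n$. A subsequence of these converges weakly
in $W^{1,2}(B_1)$ and almost everywhere. The limit takes values in $\Um$,
has trace $g$, and has energy at most $\theta E(g)$.
\end{proof}

\end{document}
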